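# On the Ewens sampling formula for recombining sequences when the mutation and recombination parameters grow with the sample size

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ewens sampling formula is the exact law of the allelic partition at a neutral locus that does not recombine. No closed formula is known once recombination is allowed. This matters most when the mutation parameter $\theta$ is large, because the recombination parameter $\rho$ is then typically large too. We prove that, for large $\theta$ and $\rho$ at most polynomial in $\theta$, the haplotype partition of a sample of size $n$ is approximated in total variation by the Ewens law with parameter $\theta+\rho$, and we determine the order of the error. When $\rho$ is of order $\theta$, the approximation holds if and only if $\log n=o(\theta/\log^2\theta)$, and we find the leading term of the error for $n\gg\theta$. When $n$ is of order $\theta+\rho$, it holds if and only if $\rho=o(\theta^2)$. The approximation persists under linked selection of growing strength, with arbitrary dominance and epistasis. Poisson and normal approximations follow, as does the asymptotic validity of the Ewens–Watterson test under recombination.

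## 1 Introduction

Sample $n$ DNA sequences from a stationary population. Let $\Pi_n$ be the partition of $\{1,\dots,n\}$ that groups identical sequences, that is, copies of the same *haplotype*. Let $C_j^n$ be the number of its blocks of size $j$, and let $K_n=\sum_jC_j^n$. Without recombination and selection, Ewens (1972) showed that $\Pi_n$ has the law

$$Q_n^\theta(\pi)=\frac{\theta^{|\pi|}}{\theta(\theta+1)\cdots(\theta+n-1)}\prod_{B\in\pi}(|B|-1)!,\tag{1.1}$$

where $\theta$ is the scaled mutation rate. Tsukuda (2017, 2019) developed normal and Poisson approximations for (1.1) when $\theta$ grows with $n$.

A large $\theta$ describes a large population or a long sequence. The scaled recombination rate $\rho$ is proportional to the same two quantities, so in a recombining species it grows along with $\theta$. The law $P_n$ of $\Pi_n$ is then no longer (1.1). Whether Ewens' theory survives recombination has been discussed since Strobeck and Morgan (1978) and Hudson (1983). We answer this question for large $\theta$, and we have three goals.

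The first is to find when $P_n$ is close to an Ewens law. Put $\lambda=\theta+\rho$, and let $\sigma_n^2$ be the variance of $K_n$ under $Q_n^\lambda$. For large $\theta$, $n\ge\sqrt\lambda$, and $\rho$ between $\theta/\log\theta$ and any fixed power of $\theta$, Theorem 4.3 gives

$$d_{TV}(P_n,Q_n^\lambda)\asymp\min\Big\{1,\ \frac\rho\lambda\Big(\frac1\theta+\frac{\log\lambda}\lambda\Big)\sigma_n\Big\}.\tag{1.2}$$

In particular, when $\rho\asymp\theta$ the formula holds for samples of almost exponential size in $\theta$.

The second goal is to describe how the approximation breaks down. If $\rho/\theta\to\omega\in(0,\infty)$ and $n/\theta\to\infty$, Theorem 5.1 gives

$$d_{TV}(P_n,Q_n^\lambda)\sim2\Phi\Big(\frac{\omega\log\theta}{(1+\omega)^{3/2}}\sqrt{\frac{\log(n/\theta)}\theta}\Big)-1,$$

where $\Phi$ is the standard normal distribution function. It also gives a corrected parameter for which the error tends to zero throughout the critical window.

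The third goal is to allow selection. The upper bound, Theorem 4.2, covers any number of selected sites in the sequence and any bounded diploid fitness function.

### 1.1 Notations

We write $\|\cdot\|_p$ for the $L^p$ norm, $d_{TV}$ for the total variation distance and $H(P\,|\,Q)$ for the relative entropy. Put

$$d(n)=d_{TV}(P_n,Q_n^\lambda).$$

Both families of laws are consistent in $n$, so $d(n)$ is nondecreasing. By exchangeability, $d(n)$ is also the distance between the two laws of $(C_1^n,\dots,C_n^n)$.

The relation $x\asymp y$ means that $x/y$ is bounded away from $0$ and $\infty$. We put $\log^+x=\max(\log x,0)$.

### 1.2 Asymptotic settings

Let $\alpha\ge0$ be the selection intensity, defined in Subsection 2.3. The neutral model is $\alpha=0$. Put

$$\lambda=\theta+\rho,\quad\tau=\frac\theta{1+\alpha},\quad\varepsilon=\frac1\tau+\frac{\log\lambda}\lambda,\quad\delta=\frac{\rho\varepsilon}\lambda,\quad\sigma_n^2=\sum_{m=1}^{n-1}\frac{m\lambda}{(m+\lambda)^2}.$$

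We fix an arbitrary $\gamma\ge1$ and always assume that

$$\tau\ge3,\qquad\lambda\le\tau^\gamma.\tag{1.3}$$

Then $\varepsilon<1$ and $1+\alpha\le\min(\lambda/3,\lambda\varepsilon)$. Unless we say otherwise, the positive constants $c,C$ depend only on $\gamma$ and on any indices shown.

Following Tsukuda (2017), but with $\lambda$ in place of $\theta$, Cases A, B and C mean that $n/\lambda$ tends to $\infty$, to a positive constant and to $0$, respectively. We have

$$\sigma_n^2\asymp n^2/\lambda\quad(2\le n\le\lambda),\qquad\sigma_n^2\asymp\lambda\log(1+n/\lambda)\quad(n\ge\lambda).\tag{1.4}$$

### 1.3 Organization

Section 2 recalls earlier work and the model. Section 3 estimates the probability that a recombination fails to create a new haplotype. Section 4 proves (1.2) and the bound with selection. Section 5 derives the leading term in Case A, and Section 6 collects consequences. Three auxiliary lemmas are in the Appendix.

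## 2 Results in the literature

### 2.1 The Ewens sampling formula with a large parameter

The law $Q_n^\lambda$ is generated by the urn of Hoppe (1984). Individual $m+1$ joins a block $B$ with probability $|B|/(m+\lambda)$ and starts a new block with probability $\lambda/(m+\lambda)$. Hence, under $Q_n^\lambda$, $K_n$ is a sum of independent Bernoulli variables with total variance $\sigma_n^2$.

Suppose that $\lambda\to\infty$. Under $Q_n^\lambda$, Tsukuda (2017, 2019) proved that

$$\{K_n-\lambda\log(1+n/\lambda)\}/\sigma_n\Rightarrow N(0,1)\quad\text{if }n^2/\lambda\to\infty.\tag{2.1}$$

He also proved that, in Case A, the total variation distance between $K_n$ and a Poisson variable with the same mean is of order $1/\log(n/\lambda)$.

Let $Z_j$ be independent Poisson variables with means $\lambda/j$. For $\lambda\ge1$ and $b\le n$, Arratia, Barbour and Tavaré (1992) proved that under $Q_n^\lambda$

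$$d_{TV}\big((C_j^n)_{j\le b},(Z_j)_{j\le b}\big)\le b\lambda(\lambda+1)/(\lambda+n).\tag{2.2}$$

### 2.2 Sampling formulas with recombination or selection

Strobeck and Morgan (1978) and Hudson (1983) studied the effect of recombination on the allelic partition through low-order moments and simulations. Zeng, Mano, Shi and Wu (2007) observed in simulations that tests conditional on $K_n$, such as that of Watterson (1978), are insensitive to recombination.

The closest rigorous results that we know of are the expansions of sampling probabilities in powers of $1/\rho$ by Jenkins and Song (2010) and Bhaskar and Song (2012); see also Alberti (2023). There the number of loci, the mutation rates and the sample are fixed. Gan and Ross (2021) bounded the distance to (1.1) for finite Wright–Fisher populations without recombination. Joyce, Krone and Kurtz (2003) found when symmetric overdominance becomes undetectable as $\theta\to\infty$, using the explicit stationary density of that model. No such density is known in our setting.

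### 2.3 The ancestral graph

We use the infinitely-many-sites coalescent with recombination on $[0,1]$ (Hudson, 1983; Griffiths and Marjoram, 1996). Selection is added as in Neuhauser and Krone (1997) and Donnelly and Kurtz (1999). The lines of the sample are traced backwards in time by the following rules.

1. Each pair of lines merges at rate $1$.
2. Each line receives a neutral mutation at rate $\theta/2$, at a uniform site.
3. Each line splits into two parents at rate $\rho/2$. It inherits $[0,U)$ from the first and $[U,1]$ from the second, where $U$ is uniform.
4. Each line splits at rate $\alpha/2$ into a continuing, an incoming and a checking line. It is a copy of the incoming line with probability $w(g,g')$, where $g$ and $g'$ are the genotypes of the incoming and checking lines. Otherwise it is a copy of the continuing line.

A *genotype* lists the alleles at finitely many selected sites of $[0,1]$. Each of these sites has finitely many alleles and arbitrary mutation rates, and $w$ is any function with values in $[0,1]$. The genotypes of the lines present at a past time are sampled from a fixed stationary law of the Wright–Fisher diffusion of genotype frequencies. By moment duality, the choice of that time does not matter. The partition $\Pi_n$ records neutral sites only. When $\alpha=0$, genotypes play no role.

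The number of lines almost surely returns to one, so two individuals differ at finitely many neutral sites. The construction is exchangeable and consistent in $n$. Take an infinite sample labelled $0,1,2,\dots$. Let $X_i$ be the finite set of neutral sites at which $i$ differs from $0$, and let $G_i$ be the genotype of $i$. By de Finetti's theorem, the pairs $(X_i,G_i)$, $i\ge1$, are i.i.d. given a random probability measure $\mu$, the population.

We call $X_i$ the haplotype of $i$. Haplotypes $x,y$ *agree on* $I$ if $x\cap I=y\cap I$. A *fresh* individual is a term of the sequence that has not yet been used. A *recombinant* is

$$R=(Y_1\cap[0,U))\cup(Y_2\cap[U,1]),$$

where the parents $Y_1,Y_2$ are fresh and $U$ is an independent uniform variable.

### 2.4 Auxiliary results

Let $f=f(X_1,\dots,X_m)$ be bounded and depend only on the differences $X_i\triangle X_j$. Let $D_i^yf$ be the change in $f$ when $X_i$ is replaced by $y$. Conditioning on the first event in the graph, as in Golding (1984) and Griffiths and Marjoram (1996), gives

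$$\sum_{i=1}^m{\sf E}\Big[\sum_{j\ne i}D_i^{X_j}f+\theta D_i^{X_i\triangle\{U\}}f+\rho D_i^Rf+\alpha s_if\Big]=0.\tag{2.3}$$

Here $s_i={\sf E}[w(G_i,G')-w(G'',G')\mid\mu,G_i]$ for fresh genotypes $G',G''$. Indeed, rule 4 contributes $\alpha{\sf E}[w(G_{m+1},G_{m+2})D_i^{X_{m+1}}f]$, and exchanging $i$ with $m+1$ in its first part gives $\alpha{\sf E}[s_if]$. We shall use only that

$$|s_i|\le1,\qquad{\sf E}[s_i\mid\mu,(X_j)_{j\ne i}]=0.\tag{2.4}$$

We also use Pinsker's inequality $2d_{TV}(P,Q)^2\le H(P\,|\,Q)$ and the variational inequality

$${\sf E}_P[Y]\le H(P\,|\,Q)+\log{\sf E}_Q[e^Y].\tag{2.5}$$

## 3 Preliminary results

For an interval $I$, let $a_I(x)$ be the $\mu$-probability of agreeing with $x$ on $I$. Put

$$r_I(x)=\int_Ia_{I\cap[0,v)}(x)\,a_{I\cap[v,1]}(x)\,dv,\qquad a=a_{[0,1]},\qquad r=r_{[0,1]}.$$

Thus $a(x)$ is the frequency of $x$, and $r(x)={\sf P}(R=x\mid\mu)$. Let $F_p(I)={\sf E}[a_I(X_1)^p]$. This is the probability that $p+1$ individuals agree on $I$.

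**Proposition 3.1.** *For all positive integers $p,k$ and every interval $I$ of length $u$,*

$$\|a_I(X_1)\|_p\le C_{p,k}\big\{(1+\lambda u)^{-1}+(1+\tau u)^{-k}\big\}.$$

*Proof.* Put $N_p(u)=\sup_{|I|\ge u}F_p(I)^{1/p}$. We first show that

$$N_p(u)\le C_p/(1+\tau u).\tag{3.1}$$

Let $T(x)$ be the time to the most recent common ancestor of $p+1$ individuals at the site $x$. Their tree at $x$ has length at least $2T(x)$, and the neutral mutations are independent of the genealogy. By Jensen's inequality,

$$F_p(I)\le{\sf E}\exp\Big(-\theta\int_IT(x)\,dx\Big)\le\sup_x{\sf E}\,e^{-\theta uT(x)}.\tag{3.2}$$

For $p=1$ the first inequality is an equality.

Follow the site $x$ through the graph. At a recombination keep the parent that supplies $x$, and at a selective event keep the continuing and incoming lines. These lines split in two at rate $\alpha/2$ and merge in pairs at rate $1$, whatever $\rho$ is. They can be embedded in a Yule process $Y(t)$, with $Y(0)=p+1$, in which each pair of lines carries a Poisson clock of rate $1$.

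The event $T(x)\le t$ requires at least $p$ rings by time $t$. Its probability is therefore at most ${\sf E}[(tY(t)^2)^p]\le C_pt^p$ when $(1+\alpha)t\le1$. Hence ${\sf P}(T(x)\le t)\le C_p\{(1+\alpha)t\}^p$ for all $t$, and (3.2) gives (3.1).

We now improve (3.1). Apply (2.3) to the indicator $f$ that $X_1,\dots,X_{p+1}$ agree on $I$. With $F_0=1$, this gives

$$(p+\lambda u)F_p(I)=pF_{p-1}(I)+\rho\,{\sf E}[a_I(X_1)^{p-1}r_I(X_1)]+\alpha{\sf E}[s_1f].\tag{3.3}$$

Suppose that $\tau u\ge2$, so that $\alpha\le\lambda u/2$. One of the two intervals in the definition of $r_I$ has length at least $u/2$. Hölder's inequality with $p+1$ factors then yields

$$F_p(I)\le\frac{2p}{1+\lambda u}F_p(I)^{1-1/p}+N_{p+1}(u/2)^p\,\frac4u\int_0^{u/2}N_{p+1}(v)\,dv.$$

By (3.1), $u^{-1}\int_0^{u/2}N_{p+1}(v)\,dv\le C_p(1+\tau u)^{-1/2}$. One of the two terms on the right is at least $F_p(I)/2$. Since the resulting bounds are nonincreasing in $u$,

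$$N_p(u)\le\frac{4p}{1+\lambda u}+C_p(1+\tau u)^{-1/(2p)}N_{p+1}(u/2).$$

After enlarging $C_p$, this also holds for $\tau u<2$, because $N_p(u)\le N_{p+1}(u/2)$. Iterate it $j$ times, with $j$ so large that $\sum_{i=p}^{p+j-1}1/(2i)\ge k$, and use $N_{p+j}\le1$. ∎

From now on, $k=\lceil\gamma\rceil+1$ and $\varphi(u)=(1+\lambda u)^{-1}+(1+\tau u)^{-k}$. By (1.3),

$$\int_0^1\varphi(u)\,du\le C\varepsilon,\qquad\varphi(u)\le C/\lambda\quad(u\ge1/5).\tag{3.4}$$

For $l=1,2$, cut $[0,1]$ at $l$ independent uniform points and copy the pieces from $l+1$ fresh individuals. We call the result a *mosaic*. Let $r^{(l)}(h)$ be the probability, given $\mu$, that it equals $h$. Thus $r^{(1)}=r$. Put

$$q_l=\sum_hr^{(l)}(h)^2,\qquad e(x)=\int_0^1\{a_{[0,u)}(x)+a_{[u,1]}(x)\}\,du.$$

**Proposition 3.2.** *We have*

$$\|e(X_1)\|_4\le C\varepsilon,\qquad\|r(X_1)\|_2\le C\varepsilon/\lambda,\qquad\|q_l\|_2\le C\varepsilon^{2l}/\lambda\quad(l=1,2).$$

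*Proof.* By Proposition 3.1, the first two norms are at most $C\int_0^1\varphi(u)\,du$ and $C\int_0^1\varphi(u)\varphi(1-u)\,du$. Now use (3.4).

The variable $q_l$ is the probability, given $\mu$, that two independent mosaics are equal. Fix their $2l$ cut points, which divide $[0,1]$ into intervals of lengths $u_0,\dots,u_{2l}$. On each interval, a specified parent of the first mosaic must agree with a specified parent of the second. Each cut point brings in one new parent, so these constraints are the edges of a tree.

Apply Lemma A.1 to two disjoint copies of this tree. It shows that the conditional probability of the constraints given $\mu$ has $L^2$ norm at most $C\prod_j\varphi(u_j)$. The lengths have a bounded density on the simplex, and the largest is at least $1/5$. Integrating over the other $2l$ lengths and using (3.4) gives the claim. ∎

Let $\mathcal X_m=\{X_1,\dots,X_m\}$ be the set of haplotypes in the sample. The central quantity of the paper is

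$$S_m=\sum_{h\in\mathcal X_m}r(h).$$

It is the conditional probability that a recombinant is already present in the sample. Put $W_m={\sf E}[S_m^2]$ and $\nu_m={\sf P}(X_{m+1}\notin\mathcal X_m)$. Applying (2.3) to $f=K_{m+1}$ and using (2.4), we obtain

$$(m+\lambda)\nu_m=\lambda-\rho{\sf E}[S_m]+\alpha{\sf E}\big[s_{m+1}1\{X_{m+1}\notin\mathcal X_m\}\big].\tag{3.5}$$

In particular, $\nu_m\le2\lambda/(m+\lambda)$.

The next proposition shows that $S_m$ stays of order $\varepsilon$ even in exponentially large samples.

**Proposition 3.3.** *(i) For integers $n\ge M\ge\lambda$,*

$$W_n-W_M\le C\varepsilon(\varepsilon+\sqrt{W_n})\big\{\delta\log(n/M)+(\lambda/M)^{1/4}\big\}.$$

*(ii) For every $m\ge1$,*

$$\|S_m\|_2\le C\varepsilon\,\frac m{m+\lambda}\big\{1+\delta\log^+(m/\lambda)\big\}.$$

*Proof.* (i) Let $m>\lambda$ and $d_m=W_m-W_{m-1}\ge0$. Take recombinants $R$ and $\tilde R$, with parents $Y_1,Y_2$ and $Y_3,Y_4$. Let $f$ be the indicator that both belong to $\mathcal X_m$, averaged over the two breakpoints. Then ${\sf E}[f]=W_m$. We apply (2.3) to $f$ as a function of the $m+4$ individuals $X_1,\dots,X_m,Y_1,\dots,Y_4$, and divide the terms into three groups.

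*Terms that involve only the sample.* By symmetry, it suffices to consider a change of $X_m$. Replacing it by another $X_j$, or mutating it, changes ${\sf E}[f]$ by $-d_m$. Replacing it by a new recombinant $R'$ gives an expectation of at most

$${\sf E}[(S_{m-1}+r(R'))^2]\le W_{m-1}+2\sqrt{W_m}\,\|q_1\|_2+{\sf E}[q_1^{3/2}],$$

where we used $\sum_hr(h)^3\le q_1^{3/2}$.

Let $f'\le f$ be defined like $f$, with $\mathcal X_{m-1}$ in place of $\mathcal X_m$. By (2.4), ${\sf E}[s_mf]={\sf E}[s_m(f-f')]\le d_m$. Proposition 3.2 now bounds the total of this group by

$$-m(m-1+\lambda-\alpha)d_m+Cm\delta\varepsilon(\varepsilon+\sqrt{W_m}).\tag{3.6}$$

*Terms that identify a parent with a member of the sample.* There are $8m$ of them. We treat the identification $Y_1=X_m$; the others are handled in the same way. The event that $R$ and $\tilde R$ both lie in $\mathcal X_{m-1}$ still has probability $W_{m-1}\le W_m$.

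If both lie in $\mathcal X_m$ but not both in $\mathcal X_{m-1}$, then $X_m\notin\mathcal X_{m-1}$. Moreover, either $\tilde R=X_m$, or else $R=X_m$ and $\tilde R\in\mathcal X_m$. The event $R=X_m$ says that $Y_2$ agrees with $X_m$ to the right of the breakpoint, so its conditional probability is at most $e(X_m)$. Each term is therefore at most

$${\sf E}\big[1\{X_m\notin\mathcal X_{m-1}\}\{r(X_m)+e(X_m)S_m\}\big]\le\nu_{m-1}^{1/2}\|r(X_1)\|_2+\nu_{m-1}^{1/4}\|e(X_1)\|_4\sqrt{W_m}.$$

The total of this group is at most

$$Cm(\lambda/m)^{1/4}\varepsilon(\varepsilon+\sqrt{W_m}).\tag{3.7}$$

*Terms that involve only the parents.* If two parents are identified, at least one recombinant keeps two distinct parents. Each of these twelve terms is thus at most ${\sf E}[S_m]\le\sqrt{W_m}$. A mutation of a parent cannot increase $f$. Each selection term is at most $\alpha W_m\le\alpha\sqrt{W_m}$.

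Suppose finally that a parent is replaced by a recombinant. If the new breakpoint lies outside the piece that this parent transmits, we again have an ordinary recombinant, and this case contributes at most $W_m$ to the new expectation. Otherwise, with probability $1/2$, we have a mosaic with two uniform cut points. By the Cauchy–Schwarz inequality, $\sum_{h\in\mathcal X_m}r^{(2)}(h)\le\sqrt{mq_2}$. The term is hence at most

$$\rho\,{\sf E}[\sqrt{mq_2}\,S_m]\le C\rho\varepsilon^2\sqrt{m/\lambda}\sqrt{W_m}.$$

Since $1+\alpha\le\lambda\varepsilon$, the total of this group is at most $C\varepsilon\sqrt{\lambda m}\sqrt{W_m}$, which is bounded by (3.7).

The three groups sum to zero, and $m-1+\lambda-\alpha\ge m$. Therefore

$$d_m\le\frac Cm\big\{\delta+(\lambda/m)^{1/4}\big\}\varepsilon(\varepsilon+\sqrt{W_m}).$$

Summing over $M<m\le n$ and using $W_m\le W_n$ proves (i).

(ii) For $m\le\lceil\lambda\rceil$ we have $\|S_m\|_2\le m\|r(X_1)\|_2\le C\varepsilon m/\lambda$. For larger $m$, put $B=1+\delta\log(m/\lambda)$. Part (i) with $M=\lceil\lambda\rceil$ gives $W_m\le CB\varepsilon(\varepsilon+\sqrt{W_m})$, and so $\sqrt{W_m}\le CB\varepsilon$. ∎

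## 4 Approximation by the Ewens sampling formula

### 4.1 Upper bounds

We first convert estimates of $S_m$ into a bound on the whole law of $\Pi_n$. Let $n_m(h)$ be the number of copies of $h$ among $X_1,\dots,X_m$, and put

$$V_m=\sum_{h\in\mathcal X_m}r(h)^2/n_m(h).$$

**Proposition 4.1.** *For every $0<\beta\le\lambda$,*

$$H(P_n\,|\,Q_n^\beta)\le4\sum_{m=1}^{n-1}\frac1{m+\lambda}{\sf E}\Big[\rho^2V_m+\frac{(\lambda-\beta-\rho S_m)^2}\beta\Big]+\frac{8\alpha^2}\lambda.$$

*Proof.* Every partition can be produced by mergers and mutations alone, so $\ell_m=P_m/Q_m^\beta$ is positive. Put

$$g=\log\ell_{m+1}(\Pi_{m+1})-\log\ell_m(\Pi_m),\qquad\Delta={\sf E}[g]=H(P_{m+1}\,|\,Q_{m+1}^\beta)-H(P_m\,|\,Q_m^\beta).$$

Given $\Pi_m$, the partition $\Pi_{m+1}$ is determined by a choice $z$, which is either an existing block or a new block $*$. We label existing blocks by their haplotypes. Then $g(z)=\log\{p(z)/\kappa(z)\}$, where $p$ is the true law of the choice given $\Pi_m$ and

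$$\kappa(h)=\frac{n_m(h)}{m+\beta},\qquad\kappa(*)=\frac\beta{m+\beta}.$$

Apply (2.3) to $\log\ell_{m+1}(\Pi_{m+1})$. This function is symmetric in the $m+1$ individuals, so each of the $m+1$ summands vanishes. In the last summand we may replace the function by $g$, because of (2.4). The result is

$$\Delta={\sf E}\sum_z\kappa'(z)g(z)+\frac\alpha{m+\lambda}{\sf E}[s_{m+1}g],\tag{4.1}$$

where $\kappa'$ is the random probability distribution

$$\kappa'(h)=\frac{n_m(h)+\rho r(h)}{m+\lambda},\qquad\kappa'(*)=\frac{\lambda-\rho S_m}{m+\lambda}.$$

Since $\sum_z\kappa(z)e^{g(z)}=1$, inequality (2.5) gives $\sum\kappa'g\le H(\kappa'\,|\,\kappa)$. This is at most the variance of $\kappa'/\kappa$ under $\kappa$. Centering that variance at $t=(m+\beta)/(m+\lambda)\le1$, we obtain

$$\sum_z\kappa'(z)g(z)\le\sum_z\kappa(z)\Big(\frac{\kappa'(z)}{\kappa(z)}-t\Big)^2=\frac t{m+\lambda}\Big\{\rho^2V_m+\frac{(\lambda-\beta-\rho S_m)^2}\beta\Big\}.$$

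Let $\chi$ be the expectation of the right-hand side.

The negative part of $g$ is at most $(\kappa/p-1)^+$. By Pinsker's inequality, its mean is at most $\sqrt{\Delta/2}$. Hence ${\sf E}|g|\le\Delta+\sqrt{2\Delta}$, as in Barron (1986). With $y=\alpha/(m+\lambda)\le1/2$, equation (4.1) gives

$$\Delta\le\chi+y\Delta+y\sqrt{2\Delta}\le\chi+\tfrac34\Delta+2y^2.$$

Thus $\Delta\le4\chi+8y^2$, and it remains to sum over $m$. ∎

*Remark 1.* Using one coordinate of the generator is in the spirit of De Iorio and Griffiths (2004). Bounding relative entropy one individual at a time is related to Kontoyiannis, Harremoës and Johnson (2005) and Lacker (2023).

**Theorem 4.2.** *For every $n\ge2$,*

$$H(P_n\,|\,Q_n^\lambda)\le C\delta^2\sigma_n^2\big\{1+\delta\log^+(n/\lambda)\big\}^2+8\alpha^2/\lambda.\tag{4.2}$$

*Suppose in addition that*

$$\rho\ge\theta/\log\theta\quad\text{or}\quad n\le e^\theta.\tag{4.3}$$

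*Then the factor in braces is at most $C$ whenever $\delta\sigma_n\le1$, and*

$$d(n)\le C\big(\delta\sigma_n+\alpha/\sqrt\lambda\big).\tag{4.4}$$

*The constants do not depend on the selected sites, their mutation rates or $w$.*

*Proof.* We bound $V_m$ in two ways. First, ${\sf E}[V_m]\le m\|r(X_1)\|_2^2\le Cm\varepsilon^2/\lambda^2$.

Second, given $\mu$, the count $n_m(h)$ is binomial with success probability $x=a(h)$. If $x>0$, then

$$\sum_{m\ge1}\frac1m\sum_{j\ge1}\frac1j\binom mjx^j(1-x)^{m-j}=\sum_{j\ge1}\frac1{j^2}\sum_{m\ge j}\binom{m-1}{j-1}x^j(1-x)^{m-j}=\frac{\pi^2}6.$$

Hence $\sum_m{\sf E}[V_m]/m\le2{\sf E}[q_1]\le C\varepsilon^2/\lambda$. Together, the two bounds give

$$\sum_{m<n}\frac{\rho^2{\sf E}[V_m]}{m+\lambda}\le C\delta^2\min(n^2/\lambda,\lambda)\le C\delta^2\sigma_n^2.\tag{4.5}$$

By Proposition 3.3 (ii),

$$\sum_{m<n}\frac{\rho^2W_m}{\lambda(m+\lambda)}\le C\delta^2\sigma_n^2\big\{1+\delta\log^+(n/\lambda)\big\}^2.$$

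Proposition 4.1 with $\beta=\lambda$ now proves (4.2).

Assume (4.3) and $\delta\sigma_n\le1$. If $\delta\lambda\ge1/2$, then (1.4) gives

$$\delta\log^+(n/\lambda)\le C\delta\sigma_n^2/\lambda\le C/(\delta\lambda)\le C.$$

This covers $\rho\ge\theta/\log\theta$, because then $\delta\lambda=\rho\varepsilon\ge\log\theta/(1+\log\theta)\ge1/2$. In the remaining case $\delta<1/\lambda$ and $\log n\le\theta$, so $\delta\log n\le1$.

Pinsker's inequality gives (4.4) when $\delta\sigma_n\le1$. Otherwise (4.4) is trivial. ∎

*Remark 2.* Let $\theta\to\infty$ with $\rho=O(\theta)$, and let $n$ be at most a fixed power of $\theta$. Then (4.4) gives $d(n)\to0$ for every selection scheme with $\alpha=o(\sqrt{\theta/\log\theta})$. We do not claim that this condition on $\alpha$ is necessary.

### 4.2 The order of the error in the neutral model

**Theorem 4.3.** *Let $\alpha=0$. There is $\theta_0=\theta_0(\gamma)$ such that, if $\theta\ge\theta_0$, $n\ge\sqrt\lambda$ and (4.3) holds, then*

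$$c\min(1,\delta\sigma_n)\le d(n)\le C\min(1,\delta\sigma_n).$$

*Proof.* The upper bound is (4.4). For the lower bound we may assume that $\rho>0$.

In the neutral model, $F_p(I)$ depends only on $u=|I|$, and we write $F_p(u)$. Equation (3.3) gives $F_1(u)\ge1/(1+\lambda u)$. Since ${\sf E}[T(x)]=1$, the equality case of (3.2) and Jensen's inequality give $F_1(u)\ge e^{-\theta u}$. Hence $\int_0^{1/2}F_1(u)\,du\ge c\varepsilon$.

A recombinant with breakpoint $u\le1/2$ lies in $\mathcal X_m$ if its parents agree on $[0,u)$ and $Y_2\in\mathcal X_m$. This event has probability

$${\sf E}\big[a_{[0,u)}(Y_2)1\{Y_2\in\mathcal X_m\}\big]\ge F_1(u)-C\varphi(u)\nu_m^{1/2}.$$

The case $u>1/2$ is symmetric, so

$${\sf E}[S_m]\ge2\int_0^{1/2}F_1(u)\,du-C\varepsilon\sqrt{\lambda/m}.\tag{4.6}$$

Thus ${\sf E}[S_m]\ge c\varepsilon$ when $m/\lambda$ exceeds a large constant. Moreover,

$${\sf E}[S_m]={\sf E}\sum_hr(h)\{1-(1-a(h))^m\}$$

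is concave in $m$ and vanishes at $m=0$. It follows that ${\sf E}[S_m]\ge c\varepsilon m/(m+\lambda)$ for all $m$.

Write $Q=Q_n^\lambda$. By (3.5),

$${\sf E}_Q[K_n]-{\sf E}[K_n]=\sum_{m=1}^{n-1}\frac{\rho{\sf E}[S_m]}{m+\lambda}\ge c_1\delta\sigma_n^2.\tag{4.7}$$

Put $Z=({\sf E}_Q[K_n]-K_n)/\sigma_n$. The Bernoulli representation of $K_n$ and the inequality $e^x\le1+x+x^2e^{|x|}$ give

$${\sf E}_Q[e^{tZ}]\le\exp(t^2e^{|t|/\sigma_n}).\tag{4.8}$$

Since $n\ge\sqrt\lambda$ implies $\sigma_n\ge c$, we have ${\sf E}_Q[e^{2|Z|}]\le C$. By Theorem 4.2, $H(P_n\,|\,Q)\le C_1\delta^2\sigma_n^2$ when $\delta\sigma_n\le1$. Lemma A.2 therefore gives

$$d(n)\ge c\delta\sigma_n\quad\text{whenever }\delta\sigma_n\le\eta_0:=\min\{1,c_1/(4C_1)\}.$$

Suppose that $\delta\sigma_n>\eta_0$. Let $n'<n$ be the largest integer with $\delta\sigma_{n'}\le\eta_0$. The increments of $\sigma_n$ are at most $1/2$, and $\delta\le\eta_0/2$ if $\theta_0$ is large. Hence $\delta\sigma_{n'}\ge\eta_0/2$ and $\sigma_{n'}\ge1$. The preceding argument applies to $n'$, and $d(n)\ge d(n')\ge c$. ∎

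**Corollary 4.4.** *Let $\alpha=0$ and $\theta\to\infty$.*

*(i) If $\rho\asymp\theta$, then $d(n)\to0$ if and only if $\log n=o(\theta/\log^2\theta)$.*

*(ii) In Case B, $d(n)\to0$ if and only if $\rho=o(\theta^2)$.*

*Proof.* In (i), $\delta\asymp\log\theta/\theta$. In (ii), $\delta^2\sigma_n^2\asymp\rho^2\varepsilon^2/\lambda$. This tends to zero for $\rho\le\theta$, and it is of order $\lambda/\theta^2+\log^2\lambda/\lambda$ for $\rho\ge\theta$. Both claims follow from (1.4), (4.4) and Theorem 4.3. ∎

*Remark 3.* It is natural to try to couple $P_n$ with $Q_n^\lambda$ by treating every recombination as a mutation. By (4.7), this overcounts the haplotypes by at least $c\delta\sigma_n^2$ on average. That quantity already diverges when $n\asymp\rho\asymp\theta$, whereas the distance is of order $\log\theta/\sqrt\theta$.

The error comes from breakpoints near the two ends of the sequence. The term $\log\lambda/\lambda$ in $\varepsilon$ is analogous to the length of the end segment with a common ancestor computed by Wiuf and Hein (1999).

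## 5 The leading term in Case A

In this section $\alpha=0$, $\theta\to\infty$, $\rho/\theta\to\omega\in(0,\infty)$ and $n/\lambda\to\infty$. Constants may depend on $\omega$. Put

$$\varepsilon_*=\frac{2\log\lambda}\lambda,\qquad\beta=\lambda-\rho\varepsilon_*,\qquad\eta_n=\frac{2\omega\log\theta}{(1+\omega)^{3/2}}\sqrt{\frac{\log(n/\theta)}\theta}.$$

Here $\varepsilon_*\asymp\varepsilon\asymp\delta$ and $\varphi(u)\le C/(1+\lambda u)$. Since $\sigma_n^2\sim\lambda\log(n/\lambda)$, we also have $\eta_n\sim\sigma_n\log(\lambda/\beta)\asymp\delta\sigma_n$.

**Theorem 5.1.** *(i) If $\log n=o(\theta/\log\theta)$, then $d_{TV}(P_n,Q_n^\beta)=o(\eta_n)$.*

*(ii) With no upper restriction on $n$, $d(n)\sim2\Phi(\eta_n/2)-1$.*

*Proof.* (i) Fix $L\ge1$ and put $M=\lceil L\lambda\rceil$. We apply Proposition 4.1, in which $\lambda-\beta-\rho S_m=\rho(\varepsilon_*-S_m)$. The terms with $V_m$ are bounded by (4.5). For the terms with $S_m$, use Proposition 3.3 (ii) when $m<M$ and Lemma 5.2 below when $m\ge M$. This gives

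$$H(P_n\,|\,Q_n^\beta)\le C\delta^2\lambda\big\{\log(2+L)+(L^{-1/4}+o(1))\log(n/\lambda)\big\}.$$

Since $L$ is arbitrary, the relative entropy is $o(\eta_n^2)$. Pinsker's inequality proves (i).

(ii) Passing to subsequences, we may assume that $\eta_n$ is bounded or tends to infinity. If it is bounded, then (i) applies, and Lemma A.3 gives $d_{TV}(Q_n^\beta,Q_n^\lambda)\sim2\Phi(\eta_n/2)-1\asymp\eta_n$. The claim follows from the triangle inequality.

If $\eta_n\to\infty$, fix $t>0$ and choose $n'\le n$ with $\eta_{n'}\to t$. Then $d(n)\ge d(n')\to2\Phi(t/2)-1$. Letting $t\to\infty$ gives $d(n)\to1$. ∎

It remains to show that $S_m$ concentrates at $\varepsilon_*$.

**Lemma 5.2.** *Suppose that $\log n=o(\theta/\log\theta)$. Fix $L\ge1$ and put $M=\lceil L\lambda\rceil$. Uniformly in $M\le m\le n$,*

$${\sf E}[(S_m-\varepsilon_*)^2]\le(CL^{-1/4}+o(1))\varepsilon^2.$$

*Proof.* By (4.6) and $F_1(u)\ge1/(1+\lambda u)$,

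$${\sf E}[S_m]\ge\varepsilon_*-(CL^{-1/2}+o(1))\varepsilon.$$

Since $\delta\log n\to0$, Proposition 3.3 gives $W_m\le W_M+(CL^{-1/4}+o(1))\varepsilon^2$. It therefore suffices to prove that

$$\|S_M\|_2\le(1+o(1))\varepsilon_*.\tag{5.1}$$

Put $\bar a_I={\sf E}[a_I(X_1)\mid\mu]$ and

$$r^\circ(x)=\int_0^1\{a_{[0,u)}(x)-a(x)\}\{a_{[u,1]}(x)-a(x)\}\,du.$$

Thus $r^\circ(x)$ is the conditional probability that a recombinant equals $x$ while neither parent does. A recombinant equals one of its parents or differs from both, so

$$S_M\le\int_0^1(\bar a_{[0,u)}+\bar a_{[u,1]})\,du+\sum_{j=1}^Mr^\circ(X_j).\tag{5.2}$$

Consider first the integral. Let $|I|=u$ and $z=\lambda u\ge2$. By Proposition 3.1,

$$\rho\|r_I(X_1)\|_2\le C\rho\int_0^u\varphi(v)\varphi(u-v)\,dv\le C\log z/z.$$

Then (3.3) gives

$$F_1(u)=z^{-1}\{1+O(\log z/z)\}.\tag{5.3}$$

Apply (2.3) to the indicator that $X_1,X_2$ agree on $I$ and that $X_3,X_4$ agree on $I$. This gives

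$$(3+z){\sf E}[\bar a_I^2]=F_1(u)+2F_2(u)+\rho{\sf E}[r_I(X_1)\bar a_I]=z^{-1}\{1+O(\log z/z)\}.$$

Hence $\|\bar a_I\|_2\sim1/(\lambda u)$ uniformly for $u\ge\log\lambda/\lambda$. The shorter intervals contribute $O(\log\log\lambda/\lambda)=o(\varepsilon)$. So the integral in (5.2) has $L^2$ norm at most $(1+o(1))\varepsilon_*$.

Consider next the sum. Fix $0<\zeta<1/2$. The range $\zeta\le u\le1-\zeta$ contributes $O_\zeta(\lambda^{-2})=o(\varepsilon/\lambda)$ to $\|r^\circ(X_1)\|_2$.

For $u<\zeta$, the second factor in $r^\circ(X_1)$ is at most $D=a_{[\zeta,1]}(X_1)-a(X_1)$. By (5.3), ${\sf E}[D]\le(2\zeta+o(1))/\lambda$. By Proposition 3.1, $\|D\|_7\le C/\lambda$. Since ${\sf E}[D^4]^2\le{\sf E}[D]\,{\sf E}[D^7]$, we obtain $\|D\|_4\le(C\zeta^{1/8}+o(1))/\lambda$.

The range $u>1-\zeta$ is symmetric. By Hölder's inequality and (3.4),

$$\|r^\circ(X_1)\|_2\le(C\zeta^{1/8}+o(1))\varepsilon/\lambda.$$

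Since $\zeta$ is arbitrary and $M=O(\lambda)$, the sum in (5.2) has $L^2$ norm $o(\varepsilon)$. This proves (5.1). ∎

## 6 Poisson and normal approximations, and tests of neutrality

A total variation bound transfers distributional results for (1.1) to recombining sequences. We record some instances, with selection allowed.

**Corollary 6.1.** *Suppose that $\theta\to\infty$, that (4.3) holds, and that $b_n:=\delta\sigma_n+\alpha/\sqrt\lambda\to0$. Then the following hold under $P_n$.*

*(i) If $n^2/\lambda\to\infty$, then $\{K_n-\lambda\log(1+n/\lambda)\}/\sigma_n\Rightarrow N(0,1)$.*

*(ii) In Case A, $K_n$ is within total variation distance $O(b_n+1/\log(n/\lambda))$ of a Poisson variable with mean $\sum_{m=0}^{n-1}\lambda/(m+\lambda)$.*

*(iii) For independent Poisson variables $Z_j$ with means $(\theta+\rho)/j$, and for $b\le n$,*

$$d_{TV}\big((C_j^n)_{j\le b},(Z_j)_{j\le b}\big)=O(b_n+b\lambda^2/n).$$

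*(iv) Consider a test based on $\Pi_n$ whose conditional level given $K_n$, computed from (1.1), is at most $p$. It rejects with probability at most $p+O(b_n)$.*

*Proof.* Parts (i)–(iii) follow from (4.4) and the results in Subsection 2.1. For (iv), the conditional law of $\Pi_n$ given $K_n$ under (1.1) does not depend on the parameter. The test therefore has level at most $p$ under $Q_n^\lambda$, and (4.4) applies. ∎

*Remark 4.* For $\alpha=0$, part (iv) shows that the Ewens–Watterson test keeps its level without any knowledge of $\rho$. This explains, for large $\theta$, the robustness observed by Zeng et al. (2007). For $\alpha>0$, it shows that no such test can detect selection in the stated range. Likewise, two pairs $(\theta,\rho)$ in this range with the same sum are asymptotically indistinguishable from the haplotype partition alone.

## Appendix. Auxiliary lemmas

The first lemma is a variant of the inequality of Sidorenko (1994), which says that among trees of a given size the star has the most homomorphisms into any graph.

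**Lemma A.1.** *Consider a forest with $d$ edges whose vertices are distinct individuals, and attach an interval $I_e$ to each edge $e$. The probability that the endpoints of every edge $e$ agree on $I_e$ is at most $\prod_e\|a_{I_e}(X_1)\|_d$.*

*Proof.* Root each tree. Let $d_v$ be the number of edges below the vertex $v$. Let $g_v(x)$ be the probability that their constraints hold, given $\mu$ and $X_v=x$. Then

$$g_v(X_1)=\prod_{v'}a_{I_{vv'}}(X_1)\,{\sf E}[g_{v'}(X_1)\mid\mu,\ X_1\cap I_{vv'}],$$

where $v'$ runs over the children of $v$. Conditional expectation contracts every $L^p$ norm, and $d_v=\sum_{v'}(1+d_{v'})$. By Hölder's inequality,

$$\|g_v(X_1)\|_{d/d_v}\le\prod_{v'}\|a_{I_{vv'}}(X_1)\|_d\,\|g_{v'}(X_1)\|_{d/d_{v'}},$$

with $d/0=\infty$. The required probability is ${\sf E}\prod_v{\sf E}[g_v(X_1)\mid\mu]$, the product being over the roots. Apply Hölder's inequality once more, and use induction from the leaves. ∎

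**Lemma A.2.** *Suppose that ${\sf E}_Q[Z]=0$ and ${\sf E}_Q[e^{2|Z|}]\le L$. Suppose also that ${\sf E}_P[Z]\ge c_1\eta$ and $H(P\,|\,Q)\le C_1\eta^2$, where $0<\eta\le c_1/(4C_1)$. Then $d_{TV}(P,Q)\ge c\eta$, where $c>0$ depends only on $L$, $c_1$ and $C_1$.*

*Proof.* Put $Y=Z1\{|Z|>T\}-{\sf E}_Q[Z1\{|Z|>T\}]$ and $v={\sf E}_Q[Y^2e^{|Y|}]$. We can choose $T=T(L,c_1,C_1)$ so that $v\le c_1^2/(16C_1)$.

For $0<t\le1$ we have $\log{\sf E}_Q[e^{tY}]\le t^2v$. Taking $t=4C_1\eta/c_1$ and applying (2.5) to $tY$, we get

$${\sf E}_P[Y]\le C_1\eta^2/t+tv\le c_1\eta/2.$$

The means of $Z1\{|Z|\le T\}$ under $P$ and $Q$ thus differ by ${\sf E}_P[Z]-{\sf E}_P[Y]\ge c_1\eta/2$. This difference is at most $2T\,d_{TV}(P,Q)$. ∎

**Lemma A.3.** *Suppose that $\sigma_n\to\infty$ and that $t=\sigma_n\log(\lambda/\beta)$ is positive and bounded. Then $d_{TV}(Q_n^\beta,Q_n^\lambda)\sim2\Phi(t/2)-1$.*

*Proof.* Work under $Q_n^\lambda$, with $Z$ as in (4.8). By (1.1), the likelihood ratio is $\ell=e^{tZ}/{\sf E}[e^{tZ}]$, and the distance is ${\sf E}|\ell-1|/2$. By Lindeberg's theorem, $Z$ converges in law to a standard normal variable $N$. By (4.8), each of its exponential moments stays bounded.

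Along a subsequence with $t\to t_0>0$, the distance tends to ${\sf E}|e^{t_0N-t_0^2/2}-1|/2=2\Phi(t_0/2)-1$. Along a subsequence with $t\to0$, we have $(\ell-1)/t-Z\to0$ in $L^1$. The distance is then asymptotic to $t/\sqrt{2\pi}\sim2\Phi(t/2)-1$. ∎

## References

- Alberti, F. (2023). Asymptotic sampling distributions made easy: loose linkage in the ancestral recombination graph. arXiv:2301.07394.
- Arratia, R., Barbour, A. D. and Tavaré, S. (1992). Poisson process approximations for the Ewens sampling formula. *Ann. Appl. Probab.* 2, 519–535.
- Barron, A. R. (1986). Entropy and the central limit theorem. *Ann. Probab.* 14, 336–342.
- Bhaskar, A. and Song, Y. S. (2012). Closed-form asymptotic sampling distributions under the coalescent with recombination for an arbitrary number of loci. *Adv. Appl. Probab.* 44, 391–407.
- De Iorio, M. and Griffiths, R. C. (2004). Importance sampling on coalescent histories. I. *Adv. Appl. Probab.* 36, 417–433.
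- Donnelly, P. and Kurtz, T. G. (1999). Genealogical processes for Fleming–Viot models with selection and recombination. *Ann. Appl. Probab.* 9, 1091–1148.
- Ewens, W. J. (1972). The sampling theory of selectively neutral alleles. *Theor. Popul. Biol.* 3, 87–112.
- Gan, H. L. and Ross, N. (2021). Stein's method for the Poisson–Dirichlet distribution and the Ewens sampling formula, with applications to Wright–Fisher models. *Ann. Appl. Probab.* 31, 625–667.
- Golding, G. B. (1984). The sampling distribution of linkage disequilibrium. *Genetics* 108, 257–274.
- Griffiths, R. C. and Marjoram, P. (1996). Ancestral inference from samples of DNA sequences with recombination. *J. Comput. Biol.* 3, 479–502.
- Hoppe, F. M. (1984). Pólya-like urns and the Ewens' sampling formula. *J. Math. Biol.* 20, 91–94.
- Hudson, R. R. (1983). Properties of a neutral allele model with intragenic recombination. *Theor. Popul. Biol.* 23, 183–201.
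- Jenkins, P. A. and Song, Y. S. (2010). An asymptotic sampling formula for the coalescent with recombination. *Ann. Appl. Probab.* 20, 1005–1028.
- Joyce, P., Krone, S. M. and Kurtz, T. G. (2003). When can one detect overdominant selection in the infinite-alleles model? *Ann. Appl. Probab.* 13, 181–212.
- Kontoyiannis, I., Harremoës, P. and Johnson, O. (2005). Entropy and the law of small numbers. *IEEE Trans. Inform. Theory* 51, 466–472.
- Lacker, D. (2023). Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. *Probab. Math. Phys.* 4, 377–432.
- Neuhauser, C. and Krone, S. M. (1997). The genealogy of samples in models with selection. *Genetics* 145, 519–534.
- Sidorenko, A. (1994). A partially ordered set of functionals corresponding to graphs. *Discrete Math.* 131, 263–277.
- Strobeck, C. and Morgan, K. (1978). The effect of intragenic recombination on the number of alleles in a finite population. *Genetics* 88, 829–844.
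- Tsukuda, K. (2017). Estimating the large mutation parameter of the Ewens sampling formula. *J. Appl. Probab.* 54, 42–54.
- Tsukuda, K. (2019). On Poisson approximations for the Ewens sampling formula when the mutation parameter grows with the sample size. *Ann. Appl. Probab.* 29, 1188–1232. arXiv:1704.06768.
- Watterson, G. A. (1978). The homozygosity test of neutrality. *Genetics* 88, 405–417.
- Wiuf, C. and Hein, J. (1999). The ancestry of a sample of sequences subject to recombination. *Genetics* 151, 1217–1228.
- Zeng, K., Mano, S., Shi, S. and Wu, C.-I. (2007). Comparisons of site- and haplotype-frequency methods for detecting positive selection. *Mol. Biol. Evol.* 24, 1562–1574.
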